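# A short proof of the pointwise Dini estimate for nonlocal Bellman equations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mou proved a pointwise $C^\sigma$ estimate for viscosity solutions of nonlocal Bellman equations with Dini data, using a recursive Evans–Krylov theorem. We give a short proof whose only regularity inputs are the Hölder estimate and the weak Harnack inequality. No Evans–Krylov or Schauder theorem is assumed, and no Dirichlet problem is solved. The main observation is that an entire solution of subquadratic growth is concave. We also remove some hypotheses and correct the statement for $\sigma$ slightly below $1$.

## 1. The theorem

Fix $0<\sigma_0\le\sigma<2$ and $0<\lambda\le\Lambda$. A constant is *universal* if it depends only on $n,\sigma_0,\lambda,\Lambda$. Write $\delta u(x,y)=u(x+y)+u(x-y)-2u(x)$ and consider

$$\inf_{a\in\mathcal A}\int_{\mathbb R^n}\delta u(x,y)K_a(x,y)\,dy=f(x)\quad\text{in }B_1. \tag{1}$$

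The kernels are even in $y$ and satisfy

$$\frac{(2-\sigma)\lambda}{|y|^{n+\sigma}}\le K_a(x,y)\le\frac{(2-\sigma)\Lambda}{|y|^{n+\sigma}},\qquad |\nabla_yK_a(0,y)|\le\frac{(2-\sigma)\Lambda}{|y|^{n+\sigma+1}}. \tag{2}$$

Let $w$ be a Dini modulus: a positive nondecreasing function on $(0,\infty)$ with $\int_0^1w(t)\,dt/t<\infty$. Only its values on $(0,\frac12]$ matter, so we take it constant on $[\frac12,\infty)$. Assume that $|f|\le C_f$ in $B_1$ and that, for $0<|x|<\frac12$, $0<r\le1$ and $a\in\mathcal A$,

$$|f(x)-f(0)|\le C_fw(|x|),\qquad \int_{|y|\ge r}|K_a(x,y)-K_a(0,y)|\,dy\le\Lambda w(|x|)r^{-\sigma}. \tag{3}$$

**Theorem 1.** *There is a universal $\bar\beta\in(0,1)$ with the following property. Let $0<\beta<\min\{\bar\beta,2-\sigma\}$ and set*

$$\omega(r)=\sup_{s\ge1}s^{-\beta}w(sr).$$

*Assume (2) and (3), let $u$ be a bounded viscosity solution of (1), and put $N=\|u\|_{L^\infty(\mathbb R^n)}+C_f$.*

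*(a) If $\sigma\ge1$, there is $p\in\mathbb R^n$ with $|p|\le CN$ such that, for $0<|x|<\frac12$,*

$$|u(x)-u(0)-p\cdot x|\le CN|x|^\sigma\Big(\omega(|x|)+\int_0^{|x|}\frac{\omega(t)}t\,dt\Big).$$

*(b) If $\sigma<1$, then for $0<|x|<\frac12$,*

$$|u(x)-u(0)|\le CN|x|\int_{|x|}^1t^{\sigma-2}\omega(t)\,dt.$$

*The constant $C$ depends only on $n,\sigma_0,\sigma,\lambda,\Lambda,\beta,w$.*

The function $\omega\ge w$ is nondecreasing and satisfies

$$\omega(sr)\le s^\beta\omega(r)\quad(s\ge1),\qquad \sum_{i\ge0}\omega(2^{-i})<\infty. \tag{4}$$

The sum converges because $\omega(2^{-i})\le\sum_{l\ge0}2^{-l\beta}w(2^{l+1-i})$.

### Recovering Mou's theorem

Theorem 4.1 of [M] asserts that

$$|u(x)-P(x)|\le CN|x|^\sigma\Big(w(|x|)+\int_0^{|x|}\frac{w(t)}t\,dt\Big)\quad\text{in }B_{1/2}, \tag{5}$$

for a polynomial $P$ of degree at most $\lfloor\sigma\rfloor$ with coefficients bounded by $CN$. Its hypotheses imply (2) and (3). In addition it assumes bounds on $\nabla_yK_a(x,y)$ and $\nabla^2_yK_a(x,y)$ for all $x$, and a condition (H2) on $w$. That condition includes

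$$\lim_{\mu\to0}\ \sup_i\frac{\mu^{\beta_1}w(\mu^i)}{w(\mu^{i+1})}=0\quad\text{for some }0<\beta_1<\min\{\bar\beta,2-\sigma\}. \tag{H1}$$

There, as here, $\bar\beta$ is a non-explicit universal constant.

Assume (H1). Fix $\mu$ so small that the supremum is at most $\frac12$ and $2\mu^{\beta_1}<1$. Define $\beta\in(0,\beta_1)$ by $\mu^\beta=2\mu^{\beta_1}$. Then $w(\mu^i)\le\mu^{-\beta}w(\mu^{i+1})$, and monotonicity gives $\omega\le Cw$.

- If $\sigma\ge1$, part (a) is now (5).
- If $\sigma\le1-\beta_1$, insert $\omega(t)\le(t/|x|)^\beta\omega(|x|)$ in part (b) to obtain (5).
- If $1-\beta_1<\sigma<1$, then (5) is false for some admissible $w$, even for the fractional Laplacian. (The proof in [M] is written only for $\sigma\ge1$.) Section 6 shows that (b) is sharp, and yields (5) for every $w$ for which (5) is true.

### Previous proofs

Caffarelli and Silvestre proved the nonlocal Hölder and Harnack estimates [CS1] and the nonlocal Evans–Krylov theorem [CS2]. There are two established routes from there to variable coefficients.

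Jin and Xiong [JX] obtained pointwise Schauder estimates by solving a frozen Dirichlet problem at each scale. To control these solutions, they reran the proof of [CS2] in a recursive form. Mou [M] extended this scheme to Dini data. His is the only earlier proof of the pointwise statement for viscosity solutions that I know.

Serra [S] obtained Schauder estimates for rough kernels by blow-up and a Liouville theorem. His Liouville theorem assumes Hölder bounds of order above $\sigma$. The resulting estimate is therefore a priori, and reaches viscosity solutions through regularization and an existence theorem. Dong and Zhang [DZ2] derived Dini estimates from their Schauder theory [DZ1] by a further perturbation argument; see [DJZ] for parabolic equations. The theorem of [DZ2] allows every Dini modulus and rough, nonsymmetric kernels. It assumes $u\in C^{\sigma+\varepsilon}$ and Dini continuity of the data at all points.

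### What is new

The contribution is the proof. We blow up the viscosity solution once, in a low Hölder norm, and prove a Liouville theorem that needs no further regularity. Two observations make this short.

1. A maximum principle shows that the entire solution is concave. Concavity supplies all the regularity needed afterwards.
2. The Evans–Krylov mechanism then reduces to the weak Harnack inequality for two complementary subsolutions at a single scale.

This removes the recursive and the ordinary Evans–Krylov theorems, Schauder theory, auxiliary Dirichlet problems, approximation lemmas and regularization.

Several ideas are borrowed. The blow-up strategy is Serra's, and the excess in Section 4 appears in [DZ2]. Evaluation at contact points comes from [CS1], and the subsolutions $W_S$ come from [CS2]. For smooth kernels, one-sided second derivative bounds were obtained by the Bernstein technique in [CDV, RTW]; we do not use those results.

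## 2. Tools

Let $d\nu=(2-\sigma)|y|^{-n-\sigma}dy$ and $X=L^1(\nu)$, with norm $\|\cdot\|$. For $G\in X$ set

$$\mathcal M(G)=\Lambda\|G^+\|-\lambda\|G^-\|=\sup_{\lambda\le k\le\Lambda}\int Gk\,d\nu .$$

This functional is monotone, sublinear and Lipschitz. The extremal operators are $M^+u(x)=\mathcal M(\delta u(x,\cdot))$ and $M^-u=-M^+(-u)$.

Equations hold in the viscosity sense of [CS1]. If a $C^2$ function $\varphi$ touches $u$ at $x$ from the appropriate side in $B_\rho(x)$, one replaces $\delta u(x,y)$ by $\delta\varphi(x,y)$ for $|y|<\rho$. It suffices to check strict contact and small $\rho$.

By a *subsolution* we mean an upper semicontinuous $W$ with $M^+W\ge0$ in $\mathbb R^n$ and $|W(x)|\le C(1+|x|)^q$ for some $q<\sigma$. Locally uniform limits and decreasing limits of subsolutions with a common growth bound are subsolutions. This is the usual stability argument: contact points converge, and Fatou's lemma handles $|y|\ge\rho$.

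We quote two results. In both, the constants $C$, $\alpha_0\in(0,1)$ and $\varepsilon_0>0$ are universal.

**Hölder estimate** [CS1, Theorem 12.1]. If $u$ is bounded and $M^+u\ge-L$, $M^-u\le L$ in $B_1$, then
$$\|u\|_{C^{\alpha_0}(B_{1/2})}\le C(\|u\|_{L^\infty(\mathbb R^n)}+L).$$

**Weak Harnack inequality** [CS1, Theorem 10.4]. If $g\ge0$ in $\mathbb R^n$ is lower semicontinuous and $M^-g\le L$ in $B_4(x)$, then for $t>0$,
$$|\{g>t\}\cap B_2(x)|\le C(g(x)+L)^{\varepsilon_0}t^{-\varepsilon_0}.$$
Boundedness of $g$ is immaterial, since one may replace $g$ by $\min\{g,2t\}$.

From now on, $\alpha=\frac12\min\{\alpha_0,\sigma_0\}$.

**Lemma 2.** *Let $W$ be a subsolution, $x\in B_r$ and $\varepsilon\ge0$. Suppose that $W(z)\le W(x)+\varepsilon(1+|z|/r)^\alpha$ for all $z$. Then $W\ge W(x)-C_1\varepsilon$ on a subset of $B_r$ of measure at least $\frac23|B_r|$, where $C_1$ is universal.*

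*Proof.* The case $\varepsilon=0$ follows by letting $\varepsilon\downarrow0$. So we may normalize $r=\varepsilon=1$ and $W(x)=0$. Put
$$g=(7-W)^+=7-W+(W-7)^+.$$
The last term vanishes in $B_6$ and is at most $(1+|z|)^\alpha$. Hence, in $B_5\supset B_4(x)$,
$$M^-g\le2\Lambda\int_{|y|\ge1}(6+|y|)^\alpha\,d\nu\le C.$$
The constant is universal because $\alpha\le\sigma_0/2$. Since $g(x)=7$ and $B_1\subset B_2(x)$, the weak Harnack inequality with $t$ large gives the claim. ∎

## 3. The Liouville theorem

Let $0<\beta<\alpha$ and $\gamma=\sigma+\beta$. Write $[\,\cdot\,]_{\alpha;B_R}$ for the Hölder seminorm, and consider functions with

$$v(0)=0,\qquad [v]_{\alpha;B_R}\le C_0R^{\gamma-\alpha}\quad(R\ge1). \tag{6}$$

They may grow too fast for $\delta v(x,\cdot)$ to be integrable at infinity. However, for $x,z\in B_R$ and $R\ge1$,

$$|\delta v(x,y)-\delta v(z,y)|\le4C_0|x-z|^\alpha(R+|y|)^{\gamma-\alpha}, \tag{7}$$

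and $\gamma-\alpha<\sigma$. So the renormalized second difference

$$\mathcal Dv(x)=\delta v(x,\cdot)-\mathbf 1_{\{|y|\ge1\}}\,\delta v(0,\cdot)$$

is $\nu$-integrable outside every ball $B_\rho$.

**Proposition 3.** *There is a universal $\bar\beta\in(0,\alpha)$ such that the following holds for $0<\beta<\min\{\bar\beta,2-\sigma\}$. Let $F:X\to\mathbb R$ be concave, with*

$$F(G)-F(G')\le\mathcal M(G-G')\qquad(G,G'\in X). \tag{8}$$

*If $v$ satisfies (6) and $F(\mathcal Dv(x))=0$ in $\mathbb R^n$ in the viscosity sense, then $v$ is linear.*

*Proof.* The constants $C$ in Steps 1–4 may depend on $\sigma$, $\beta$ and $C_0$. They do not affect $\bar\beta$.

**Step 1. If a $C^2$ function $\varphi$ touches $v$ from above (below) at $x$, then $\mathcal Dv(x)\in X$ and $F(\mathcal Dv(x))\ge0$ (respectively $\le0$).**

Let $G_\rho\in X$ equal $\delta\varphi(x,\cdot)$ on $B_\rho$ and $\mathcal Dv(x)$ elsewhere. For contact from above, $G_\rho$ decreases to $\mathcal Dv(x)$ as $\rho\downarrow0$. For small $\rho<\rho_0$, (8) gives
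$$0\le F(G_\rho)\le F(G_{\rho_0})-\lambda\|G_{\rho_0}-G_\rho\|.$$
By monotone convergence, $G_\rho\to\mathcal Dv(x)$ in $X$. Since $F$ is continuous, the claim follows. Contact from below is symmetric.

**Step 2. Finite positive combinations of the functions $\delta v(\cdot,h)$ are subsolutions.**

Such a combination is a positive multiple of $W=\sum_it_iv(\cdot+h_i)-v$, with $t_i>0$ and $\sum t_i=1$. By (6), $|W(x)|\le C(1+|x|)^{\gamma-\alpha}$, with $C$ depending also on $\max|h_i|$.

We double variables. Let $\varphi$ touch $W$ strictly from above at $x_0$ in $\overline B_{2\rho}(x_0)$. Maximize
$$\sum_it_iv(x_i+h_i)-v(x)-\varphi(x)-\frac1\varepsilon\sum_i|x_i-x|^2$$
over $x,x_1,x_2,\ldots$ in this ball. As $\varepsilon\to0$, all the maximizing points tend to $x_0$.

Varying one point at a time shows that $v$ is touched from above at each $x_i+h_i$ and from below at $x$. By Step 1, (8) and the concavity of $F$, the function $G=\sum t_i\mathcal Dv(x_i+h_i)-\mathcal Dv(x)$ satisfies
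$$\mathcal M(G)\ge\sum_it_iF(\mathcal Dv(x_i+h_i))-F(\mathcal Dv(x))\ge0.$$
Shifting all the points by $\pm y$ gives $G(y)\le\delta\varphi(x,y)$ for $|y|<\rho$. On $\{|y|\ge\rho\}$, (7) gives $G\to\delta W(x_0,\cdot)$ in $L^1(\nu)$. Letting $\varepsilon\to0$ yields the viscosity inequality at $x_0$.

**Step 3. The function $v$ is concave.**

Suppose that $W=\delta v(\cdot,h)$ is positive somewhere. Fix $q\in(\gamma-\alpha,\sigma)$. For $R\ge1+|h|$, let $\varphi(x)=(R^2+|x|^2)^{q/2}$. Then $W/\varphi$ attains a maximum $m>0$ at some point $x_0$. Put
$$d=(R^2+|x_0|^2)^{1/2},\qquad g=m\varphi-W,$$
so that $g\ge0=g(x_0)$.

We have $|\delta\varphi(x_0,y)|\le Cd^{q-2}|y|^2$ for $|y|\le d/2$, and $|\delta\varphi(x_0,y)|\le C|y|^q$ otherwise. Test the subsolution $W$ with $m\varphi$ on $B_\rho(x_0)$ and let $\rho\to0$. This gives
$$2\lambda\int g(x_0+y)\,d\nu(y)\le\Lambda m\|\delta\varphi(x_0,\cdot)\|\le Cmd^{q-\sigma}.$$

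Let $\eta$ be a standard mollifier supported in $B_{\theta d}$, with $\theta\le\frac12$. Since $\eta\,dy\le C(\theta d)^\sigma d\nu$,
$$(g*\eta)(x_0)\le C\theta^\sigma md^q,\qquad\text{whereas}\qquad m(\varphi*\eta)(x_0)\ge\tfrac14md^q.$$
Fix $\theta$, independently of $R$, so that $C\theta^\sigma\le\frac18$. Then
$$\tfrac18md^q\le(W*\eta)(x_0)=\delta(v*\eta)(x_0,h)\le C|h|^2d^{\gamma-2}.$$
The last inequality uses $|v|\le Cd^\gamma$ on $B_{3d}$ and $\int|\nabla^2\eta|\le Cd^{-2}$. As $d\ge R$ and $\gamma<2$, we obtain for every fixed $x$
$$W(x)\le m\varphi(x)\le C|h|^2R^{\gamma-2-q}(R^2+|x|^2)^{q/2}\longrightarrow0\quad(R\to\infty).$$
This is a contradiction. Thus $\delta v\le0$, and $v$ is concave.

**Step 4. Consequences of concavity.**

At every point, $v$ is touched from above by an affine function. So by Step 1,
$$H(z):=\mathcal Dv(z)-\mathcal Dv(0)=\delta v(z,\cdot)-\delta v(0,\cdot)$$
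belongs to $X$ for every $z$, and $H(0)=0$.

Call $x$ *regular* if a $C^2$ function touches $v$ from below at $x$. Almost every point is regular, by Alexandrov's theorem that concave functions are twice differentiable almost everywhere. For regular $x$ and arbitrary $z$, Step 1 and (8) give $\mathcal M(H(z)-H(x))\ge0$. Therefore

$$\|H(z)-H(x)\|\le\kappa\,\|(H(z)-H(x))^+\|,\qquad\kappa=1+\Lambda/\lambda. \tag{9}$$

For $R\ge1$, the function $v+2C_0R^{\gamma-2}|\cdot|^2$ vanishes at $0$ and is positive outside $B_R$. So it has a global minimum at some $x\in B_R$. This point is regular, and $\delta v(x,y)\ge-4C_0R^{\gamma-2}|y|^2$.

Let $z\in B_R$. Since $\delta v(z,\cdot)\le0$, we have $(H(z)-H(x))^+\le4C_0R^{\gamma-2}|y|^2$. Using this for $|y|\le R$ and (7) for $|y|>R$ gives $\|(H(z)-H(x))^+\|\le CR^\beta$. Applying (9) to $z$ and to $0$, we conclude that

$$\|H(z)\|\le CR^\beta\qquad(z\in B_R,\ R\ge1). \tag{10}$$

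Next, for every measurable $S\subset\mathbb R^n$, the function
$$W_S(x)=\int_SH(x)\,d\nu$$
is a subsolution. Indeed, up to an additive constant, $\int_{S\cap B_T\setminus B_\rho}\mathcal Dv(x)\,d\nu$ is a locally uniform limit of Riemann sums $\sum_i\nu(S_i)\,\delta v(x,y_i)$. By Step 2 these are subsolutions with a common growth bound. As $T\to\infty$, the integrals converge locally uniformly by (7). As $\rho\downarrow0$, they then decrease to $W_S$ plus a constant, because $\delta v\le0$. For these last two limits, (10) provides the common growth bound.

**Step 5. $H$ vanishes.**

Define
$$Q(R)=\sup_{x,z\in B_R}\int\max\{H(x),H(z)\}\,d\nu .$$
Then $0\le Q(R)\le2\sup_{B_R}\|H\|$. Fix $R_0\ge1$. By (10), $R^{-\beta}Q(R)$ is bounded on $[R_0,\infty)$. Choose $r\ge R_0$ where it is at least $2^{-\beta}$ times its supremum. Then
$$Q(tr)\le(2t)^\beta Q(r)\qquad(t\ge1).$$

Choose $x_1,x_2\in B_r$ with $\int\max\{H(x_1),H(x_2)\}\,d\nu\ge(1-\beta)Q(r)$; if $Q(r)=0$, take $x_1=x_2=0$. Let $S=\{H(x_1)>H(x_2)\}$, $W_1=W_S$ and $W_2=W_{\mathbb R^n\setminus S}$. Thus
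$$W_1(x_1)+W_2(x_2)\ge(1-\beta)Q(r).$$

For $z\in\mathbb R^n$ and $t=1+|z|/r$, both $W_1(z)+W_2(x_2)$ and $W_1(x_1)+W_2(z)$ are at most $Q(tr)$. Using $s^\beta-1\le\frac\beta\alpha(s^\alpha-1)$, we get for $i=1,2$
$$W_i(z)-W_i(x_i)\le\big((2t)^\beta-1+\beta\big)Q(r)\le\varepsilon t^\alpha,\qquad\varepsilon:=\frac{2\beta}\alpha Q(r).$$

By Lemma 2, the two inequalities $W_i\ge W_i(x_i)-C_1\varepsilon$ hold simultaneously on at least a third of $B_r$. In particular they hold at some regular point $x\in B_r$. Adding them gives
$$\int H(x)\,d\nu\ge Q(r)-(2C_1+1)\varepsilon.$$
Consequently, for every $z\in B_r$,
$$\|(H(z)-H(x))^+\|=\int\max\{H(z),H(x)\}\,d\nu-\int H(x)\,d\nu\le(2C_1+1)\varepsilon.$$
Applying (9) to $z$ and to $0$, we find
$$\sup_{B_r}\|H\|\le2\kappa(2C_1+1)\varepsilon\le\frac\beta{\bar\beta}\sup_{B_r}\|H\|,\qquad\bar\beta:=\frac\alpha{8\kappa(2C_1+1)}.$$
This $\bar\beta$ is universal. Since $\beta<\bar\beta$, we have $H=0$ in $B_r$. As $R_0$ was arbitrary, $H\equiv0$.

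Thus $\delta v(x,y)$ does not depend on $x$. Hence
$$\delta v(0,2y)=\delta v(y,y)+2\delta v(0,y)+\delta v(-y,y)=4\delta v(0,y).$$
Subquadratic growth forces $\delta v\equiv0$, so $v$ is linear. ∎

## 4. The blow-up

Let $0<\beta<\min\{\bar\beta,2-\sigma\}$ with $\gamma=\sigma+\beta\ne1$, and let $\omega>0$ be nondecreasing and satisfy (4). Put $V=\mathbb R^n$ if $\gamma>1$ and $V=\{0\}$ if $\gamma<1$. Define the excess
$$E(u,r)=\min_{p\in V}\ r^\alpha[u-p\cdot x]_{\alpha;B_r}.$$
If $p_r$ denotes a minimizer, then

$$\sup_{|x|\le r}|u(x)-u(0)-p_r\cdot x|\le E(u,r),\qquad r|p_r-p_{2r}|\le E(u,r)+E(u,2r). \tag{11}$$

**Proposition 4.** *Suppose that $\|u\|_{C^\alpha(\mathbb R^n)}\le L$ and that $u$ is a viscosity solution of*
$$\inf_a\Big\{\int\delta u(x,y)k_a(x,y)\,d\nu(y)+c_a(x)\Big\}=0\quad\text{in }B_{1/8},$$
*where $\lambda\le k_a\le\Lambda$, $|c_a|\le L$ and, for $0<|x|<\frac18$ and $0<t\le1$,*

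$$|c_a(x)-c_a(0)|\le L\omega(|x|),\qquad\int_{|y|\ge t}|k_a(x,y)-k_a(0,y)|\,d\nu\le L\omega(|x|)t^{-\sigma}. \tag{12}$$

*Then $E(u,r)\le Cr^\sigma\omega(r)$ for all $r>0$, where $C$ depends only on $n,\sigma_0,\sigma,\lambda,\Lambda,\beta,\omega,L$.*

*Proof.* **Choice of scale.** The ratio $E(u,r)/(r^\sigma\omega(r))$ is at most $Lr^{\alpha-\sigma}/\omega(r)$, which decreases in $r$. Suppose the claim fails. Then there are solutions $u_j$ of such equations and radii $s_j$ at which the ratio tends to infinity. We suppress the dependence of $k_a$, $c_a$ and the index set on $j$.

Choose $r_j\ge s_j$ at which the ratio, denoted $\Theta_j$, is at least half its supremum over $[s_j,\infty)$. Then $\Theta_j\to\infty$, $r_j\to0$, and

$$E(u_j,r)\le2\Theta_jr^\sigma\omega(r)\qquad(r\ge r_j). \tag{13}$$

With $p^j$ a minimizer for $E(u_j,r_j)$, set
$$v_j(x)=\frac{u_j(r_jx)-u_j(0)-r_jp^j\cdot x}{\Theta_jr_j^\sigma\omega(r_j)}.$$
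Then $E(v_j,1)=[v_j]_{\alpha;B_1}=1$. By (4) and (13), $E(v_j,R)\le2R^\gamma$ for $R\ge1$. If $\gamma>1$, summing (11) bounds the minimizing slope of $v_j$ at each dyadic radius $R\ge1$ by $CR^{\gamma-1}$. If $\gamma<1$, the slopes are zero. In both cases $v_j$ satisfies (6), with $C_0$ independent of $j$.

**The rescaled equation.** Second differences annihilate affine functions. Hence $F_j(x,\mathcal Dv_j(x))=0$ in $B_{1/(8r_j)}$, where
$$F_j(x,G)=\inf_a\Big\{\int G(y)\,k_a(r_jx,r_jy)\,d\nu(y)+b_a^j(x)\Big\},$$
$$b_a^j(x)=\frac1{\Theta_j\omega(r_j)}\Big(c_a(r_jx)+\int_{|y|\ge r_j}\delta u_j(0,y)\,k_a(r_jx,y)\,d\nu(y)\Big).$$
Each $F_j(x,\cdot)$ is finite and concave, and satisfies (8). We claim that

$$\sup_{x\in B_R}|F_j(x,G)-F_j(0,G)|\to0\qquad\text{for each }G\in X,\ R\ge1. \tag{14}$$

By (11) and (13), $|\delta u_j(0,y)|\le4\min\{L,\Theta_jt^\sigma\omega(t)\}$ whenever $|y|\le t$ and $t\ge r_j$. Split the integral in $b^j_a$ into $\{|y|\ge1\}$ and dyadic shells, and use (12). For $x\in B_R$ this gives
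$$|b_a^j(x)-b_a^j(0)|\le C\,\frac{\omega(Rr_j)}{\omega(r_j)}\Big(\frac1{\Theta_j}+\sum_{i\ge0}\min\Big\{\frac{2^{i\sigma}}{\Theta_j},\,\omega(2^{-i})\Big\}\Big).$$
The right side tends to zero by (4) and dominated convergence. Also, for fixed $t\in(0,1]$,
$$\int_{|y|\ge t}|k_a(r_jx,r_jy)-k_a(0,r_jy)|\,d\nu\le L\omega(Rr_j)t^{-\sigma}\to0.$$
This proves (14) for bounded $G$ vanishing near the origin. Such functions are dense in $X$, and all the $F_j(x,\cdot)$ are $\Lambda$-Lipschitz, so (14) follows.

**Compactness.** Let $e_j=F_j(0,0)$ and $\tilde v_j=v_j\mathbf 1_{B_4}$. For $x\in B_3$, the difference $\mathcal Dv_j(x)-\delta\tilde v_j(x,\cdot)$ vanishes on $B_1$, and is bounded in $X$ by (6) and (7). So (8) and (14) give
$$M^+\tilde v_j\ge-e_j-C,\qquad M^-\tilde v_j\le-e_j+C\qquad\text{in }B_3.$$

The $\tilde v_j$ are uniformly bounded. Hence paraboloids of a fixed large opening touch them globally, from above and from below, at points of $B_1$. Testing there with $\rho=1$ gives $|e_j|\le C$. The Hölder estimate, rescaled, now bounds $v_j$ in $C^{\alpha_0}(B_1)$.

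Pass to a subsequence along which $v_j\to v$ locally uniformly and, since $\alpha<\alpha_0$, in $C^\alpha(B_1)$. Then $v$ satisfies (6), and $E(v,1)=1$.

The functions $F_j(0,\cdot)$ are uniformly Lipschitz on the separable space $X$ and bounded at $0$. Along a further subsequence they converge pointwise to a concave $F$ satisfying (8). By (14), $F_j(x_j,G_j)\to F(G)$ whenever $(x_j)$ is bounded and $G_j\to G$ in $X$.

**The limit equation.** Suppose that $\varphi$ touches $v$ strictly at $x$ in $\overline B_{2\rho}(x)$, with $\rho\le1$. Then vertical translates of $\varphi$ touch $v_j$ from the same side at points $x_j\to x$. By (7) and dominated convergence,
$$\mathbf 1_{B_\rho}\,\delta\varphi(x_j,\cdot)+\mathbf 1_{B_\rho^c}\,\mathcal Dv_j(x_j)\ \longrightarrow\ \mathbf 1_{B_\rho}\,\delta\varphi(x,\cdot)+\mathbf 1_{B_\rho^c}\,\mathcal Dv(x)\quad\text{in }X.$$
Thus $F(\mathcal Dv)=0$ in $\mathbb R^n$ in the viscosity sense.

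By Proposition 3, $v=p\cdot x$. If $\gamma<1$, then (6) forces $p=0$. So $p\in V$ and $E(v,1)=0$, a contradiction. ∎

## 5. Proof of Theorem 1

By homogeneity, assume $N=1$. If $\sigma+\beta=1$, increase $\beta$ slightly while keeping $\omega$ fixed. This preserves (4).

Take $\chi\in C_c^\infty(B_{1/2})$ with $0\le\chi\le1$ and $\chi=1$ on $B_{1/4}$. The Hölder estimate gives $\|\chi u\|_{C^\alpha(\mathbb R^n)}\le C$. In $B_{1/8}$, the function $\chi u$ solves the equation of Proposition 4, with $k_a\,d\nu=K_a\,dy$ and
$$c_a(x)=2\int\big((1-\chi)u\big)(x+y)\,K_a(x,y)\,dy-f(x).$$
Clearly $|c_a|\le C$. By (2) and (3),

$$\begin{aligned}|c_a(x)-c_a(0)|\le{}&2\int_{|y|\ge1/8}|K_a(x,y)-K_a(0,y)|\,dy\\&+2\int_{|z|\ge1/4}|K_a(0,z-x)-K_a(0,z)|\,dz+w(|x|)\\ \le{}&C\big(w(|x|)+|x|\big)\le C\omega(|x|).\end{aligned}$$

The last step uses $\omega(t)\ge t^\beta\omega(1)$ for $t\le1$.

Proposition 4 therefore applies to $\chi u$. With (11), it gives slopes $p_r$ such that $|p_1|\le C$,
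$$|p_r-p_{2r}|\le Cr^{\sigma-1}\omega(r)\quad(r>0),$$
and
$$|u(x)-u(0)-p_r\cdot x|\le Cr^\sigma\omega(r)\quad(|x|\le r\le\tfrac14).$$
Given $0<|x|\le\frac14$, choose a dyadic $r$ with $r/2<|x|\le r$. Note that $\omega(r)\le2\omega(|x|)$.

If $\sigma\ge1$, the slopes $p_{2^{-i}}$ converge to some $p$ with $|p|\le C$, and
$$r|p_r-p|\le Cr^\sigma\sum_{i\ge1}\omega(2^{-i}r)\le C|x|^\sigma\Big(\omega(|x|)+\int_0^{|x|}\frac{\omega(t)}t\,dt\Big).$$
This gives (a).

If $\sigma<1$, summing the slope increments from $r$ up to $1$ gives
$$|u(x)-u(0)|\le Cr\sum_{\substack{t\text{ dyadic}\\ r\le t\le1/2}}t^{\sigma-1}\omega(t)\le C|x|\int_{|x|}^1t^{\sigma-2}\omega(t)\,dt.$$
This gives (b).

For $\frac14<|x|<\frac12$, both estimates follow from $|u|\le1$ after enlarging $C$. ∎

## 6. Sharpness for $\sigma<1$

This section is not used in the proof. It justifies the correction stated in Section 1.

Let $\sigma<1$ and suppose that $\omega\le Cw$, as under (H1). Take a radial cutoff $\zeta\ge0$ equal to $1$ on $B_1$, and set
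$$f(z)=\zeta(z)\,\omega(|z|)\frac{z_1}{|z|},\qquad u(x)=\int f(z)|x-z|^{\sigma-n}\,dz.$$
With $f(0)=0$, the function $f$ is continuous by (4) and satisfies (3). Its Riesz potential $u$ is bounded, and $u(0)=0$. Mollifying $f$ shows that $u$ is a viscosity solution of $(-\Delta)^{\sigma/2}u=c_{n,\sigma}f$.

For $0<r<\frac12$, oddness gives
$$u(re_1)=\int_{z_1>0}f(z)\big(|z-re_1|^{\sigma-n}-|z+re_1|^{\sigma-n}\big)\,dz\ \ge\ c\,r\int_r^1t^{\sigma-2}\omega(t)\,dt.$$
Indeed, the bracket is nonnegative, and it is at least $cr|z|^{\sigma-n-1}$ where $|z|\ge r$ and $z_1\ge|z|/2$.

So (b) is attained up to a constant. In particular, if (5) holds for the fractional Laplacian with a given pair $(\sigma,w)$, then the right side of (b) is bounded by a constant times the right side of (5). Theorem 1 then gives (5) for every equation (1) satisfying (2) and (3).

Finally, fix $\sigma_0<1$ and take $\sigma<1$ close to $1$. The modulus $w(t)=t^{1-\sigma}$ then satisfies the hypotheses of [M]. The example gives $u(re_1)\ge cr\log(1/r)$, whereas (5) would give $u(re_1)=O(r)$. The correction is therefore necessary.
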